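\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\wt}{\widetilde}
\newcommand{\veps}{\varepsilon}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\linspan}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

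\title[Sharp Perturbation Bounds for Duals]{Sharp Perturbation Bounds for the Duals of Operator-Valued Frame Sequences and Fusion Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kutyniok, Paternostro, and Philipp proved that the duals of operator-valued frame sequences are stable under perturbations, as are the canonical duals of fusion frames whose weights are bounded below. In the operator-valued case we determine the exact worst-case deviation of canonical and alternate duals, for every admissible size of the perturbation. For canonical duals this amounts to the optimal a priori perturbation bound for the Moore--Penrose inverse in the operator norm, which improves the classical bound of Wedin. For fusion frames we obtain a smaller constant under weaker hypotheses and show that its order is optimal for small weights. The hypothesis on the weights cannot be dropped, since the canonical dual can be discontinuous. Nevertheless, for arbitrary weights, some dual of the perturbed fusion frame is close to the original canonical dual.
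\end{abstract}

\maketitle

\section{Introduction}

A frame encodes a vector by a redundant family of linear measurements, and a dual frame decodes it. The same scheme underlies operator-valued frames \cite{klz}, whose measurements are vectors, and fusion frames \cite{ckl}, whose measurements are weighted orthogonal projections. Since a measuring system is rarely known exactly, one has to know how far the decoder can move when the encoder is perturbed. This paper is concerned with the best possible answer to that question.

\subsection{Stability of Duals}

Let $\calA$ be an operator-valued frame sequence with lower frame bound $\alpha$. Let $\calB$ be a $\mu$-perturbation of $\calA$, which means that the two analysis operators differ by at most $\mu$ in norm. Assume that $t:=\mu/\sqrt\alpha<1$ and that the gap $\Delta$ between the spans of $\calA$ and $\calB$ is less than one. Improving on \cite{hmp,s07}, Kutyniok, Paternostro, and Philipp \cite[Theorem 4.9]{kpp} showed that the canonical duals satisfy
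\begin{equation}\label{e:kpp1}
\sqrt\alpha\,\|T_{\wt\calA}-T_{\wt\calB}\|\le\frac{2t+(2-t)\Delta}{1-t}.
\end{equation}
For an alternate dual $\wt\calA(L)$, with $\ell:=\sqrt\alpha\|L\|$, they constructed in \cite[Theorem 4.12]{kpp} a dual $\wt\calB_L$ of $\calB$ such that
\begin{equation}\label{e:kpp2}
\sqrt\alpha\,\|T_{\wt\calA(L)}-T_{\wt\calB_L}\|\le\frac{t+(2-t)\Delta}{1-t}+\Big(\frac t{1-t}+\Delta\Big)\ell.
\end{equation}
They also proved that $\wt\calB_L$ is a best approximation when $\calA$ is a frame for the whole space. For vector frames, both estimates were later extended to approximate duals in \cite{hjm}, with the same constants in the case of duals. Finally, \cite[Theorem 5.6]{kpp} gives the stability of the canonical dual of a fusion frame, provided that the original and the perturbed weights are bounded away from zero.

\subsection{The Connection with Pseudoinverses}

The synthesis operator of the canonical dual is the Moore--Penrose inverse of the original analysis operator. Hence Wedin's theorem \cite[Theorem 4.1]{w} applies (for Hilbert space versions see \cite{dx} and the references there). It yields
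\begin{equation}\label{e:wedin}
\sqrt\alpha\,\|T_{\wt\calA}-T_{\wt\calB}\|\le\frac{1+\sqrt5}2\cdot\frac t{1-t},
\end{equation}
where the golden ratio can be replaced by $\sqrt2$ for frames. This is already better than \eqref{e:kpp1}, and it is the best bound in terms of $\alpha$ and $\mu$ that we know of. Refinements such as those in \cite{x} concern the Frobenius norm.

\subsection{Contribution of This Paper}

Our first group of results settles the operator-valued problem. In Theorem \ref{t:canonical} we prove that the smallest possible right hand side in \eqref{e:wedin} is
\begin{equation}\label{e:Phi}
\Phi(t):=\begin{cases}\dfrac{t(1+c)}{c\sqrt{3+2c}-1},&0<t<t_0,\\[3mm]\dfrac t{1-t},&t_0\le t<1,\end{cases}
\qquad c:=\sqrt{1-t^2},
\end{equation}
where $t_0\approx0.639$ is the solution of $t^3=2(1-t)^2$ in $(0,1)$. For frames it is
\begin{equation}\label{e:Phi0}
\Phi_0(t):=\begin{cases}\dfrac{\sqrt2\,t}{\sqrt{1-2t^2}},&0<t<1/2,\\[3mm]\dfrac t{1-t},&1/2\le t<1.\end{cases}
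\end{equation}
Thus Wedin's constants are correct to first order, but there is no second order term, and for large perturbations the constants drop to one. In Theorem \ref{t:alternate} we show that best approximations of alternate duals exist for all frame sequences, and we replace \eqref{e:kpp2} by a bound which gives the exact worst case both for frames and for frame sequences.

The second group concerns fusion frames. Theorem \ref{t:ff} improves the constant in \cite[Theorem 5.6]{kpp}. It needs no assumption on the perturbed weights, and in finite dimensions no assumption on any weights. Proposition \ref{p:example} shows that the new bound has the right order for small weights, and Corollary \ref{c:disc} shows that the canonical dual is in general not continuous. In Theorem \ref{t:ffalt} we recover stability for arbitrary weights by choosing a different dual of the perturbed fusion frame. That theorem also treats alternate fusion frame duals, whose stability was not considered in \cite{kpp}. The numerical constants in the fusion frame results are not claimed to be optimal.

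\subsection{Outline}

Section \ref{s:pairs} recalls the definitions and translates the problem into one on pairs of operators. Section \ref{s:ov} deals with operator-valued frame sequences and Section \ref{s:ff} with fusion frames. The last two sections are independent of each other.

\subsection{Notation}

All spaces are Hilbert spaces, all operators are bounded, and $I$ is an at most countable index set. A scalar also denotes the corresponding multiple of the identity, and $P_V$ is the orthogonal projection onto $V$. For $A:X\to Y$ we put $X_A:=(\ker A)^\perp$ and $P_A:=P_{X_A}$. If $\ran A$ is closed, the Moore--Penrose inverse $A^\dagger$ equals $(A|X_A)^{-1}$ on $\ran A$ and vanishes on $\ker A^*$. We write $A^{\dagger*}:=(A^\dagger)^*=(A^*)^\dagger$.

\section{Operator-valued Frame Sequences and Pairs of Operators}\label{s:pairs}

In this section we collect the notions that we need from \cite{kpp} and fix a normalization.

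A sequence $\calA=(A_i)_{i\in I}$ of operators from $\calH$ to $\calK$ is a \emph{Bessel sequence} if its \emph{analysis operator} $T_\calA x:=(A_ix)_{i\in I}$ is bounded from $\calH$ to $\ell^2(I,\calK)$. Every operator between these spaces arises in this way. Put $\calH_\calA:=(\ker T_\calA)^\perp$ and $P_\calA:=P_{\calH_\calA}$. If $\|T_\calA x\|^2\ge\alpha\|x\|^2$ on $\calH_\calA$ for some $\alpha>0$, then $\calA$ is an \emph{operator-valued frame sequence} with lower frame bound $\alpha$. It is a \emph{frame} if, in addition, $\calH_\calA=\calH$. A Bessel sequence $\calB$ is a \emph{$\mu$-perturbation} of $\calA$ if $\|T_\calA-T_\calB\|\le\mu$.

A \emph{dual} of $\calA$ is a Bessel sequence whose analysis operator $R$ satisfies $R^*T_\calA=P_\calA$ and $\ran R^*\subset\calH_\calA$. By \cite[Lemma 3.2]{kpp}, the duals are exactly the sequences $\wt\calA(L)$ given by
\begin{equation}\label{e:param}
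T_{\wt\calA(L)}=T_\calA^{\dagger*}+LP_\calA,\qquad L:\calH_\calA\to\ker T_\calA^*.
\end{equation}
The \emph{canonical dual} is $\wt\calA:=\wt\calA(0)$.

\begin{defn}
Let $0<t<1$. Two operators $A,B:X\to Y$ form a \emph{$t$-pair} $(A,B)$ if
\[
\|Ax\|\ge\|x\|\ \text{ for }x\in X_A,\qquad\|A-B\|\le t,\qquad X_A+\ker B=X.
\]
\end{defn}

The last condition is a form of the acuteness condition in \cite{w}. It is equivalent to
\begin{equation}\label{e:onto}
(1-P_A)\ker B=\ker A.
\end{equation}
It holds whenever $\|P_A-P_B\|<1$, because $P_A+(1-P_B)$ is then invertible. Hence, if $\calB$ is a $\mu$-perturbation of $\calA$ with $t=\mu/\sqrt\alpha\in(0,1)$ and $\|P_\calA-P_\calB\|<1$, then
\begin{equation}\label{e:normal}
A:=T_\calA/\sqrt\alpha\qquad\text{and}\qquad B:=T_\calB/\sqrt\alpha
\end{equation}
form a $t$-pair. The following standard facts show that, conversely, every $t$-pair of matrices comes from such sequences with $\calK=\C$.

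\begin{lem}\label{l:pair}
If $(A,B)$ is a $t$-pair, then $\ran B$ is closed, $\|P_A-P_B\|\le t$, and $(A^*,B^*)$ is a $t$-pair.
\end{lem}
\begin{proof}
The operator $B$ is bounded below on $X_A$ and $BX_A=\ran B$, so $\ran B$ is closed. For $k\in\ker B$ we have
\begin{equation}\label{e:kernel}
\|P_Ak\|\le\|Ak\|=\|(A-B)k\|\le t\|k\|.
\end{equation}
By \eqref{e:onto}, a non-zero $u\in\ker A$ equals $(1-P_A)k$ for some $k\in\ker B$. Its distance to $\linspan\{k\}$ is $\|u\|\|P_Ak\|/\|k\|\le t\|u\|$. Therefore
\[
\|P_A-P_B\|=\max\{\|P_A(1-P_B)\|,\|P_B(1-P_A)\|\}\le t.
\]
Next, $A^*$ maps $\ran A$ onto $X_A$ with a contractive inverse. As $t<1$, also $P_AB^*$ maps $\ran A$ onto $X_A$. Given $z\in Y$, choose $z'\in\ran A$ with $P_AB^*z'=P_AB^*z$. Since $P_A$ is injective on $X_B$, we get $z-z'\in\ker B^*$. Thus $\ran A+\ker B^*=Y$.
\end{proof}

\section{Sharp Bounds for Operator-valued Frame Sequences}\label{s:ov}

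Throughout this section, $0<t<1$ and $c=\sqrt{1-t^2}$. Given a $t$-pair $(A,B)$ and $v\in X$, we write $v_1:=P_Av$ and $v_2:=v-v_1$. We begin with alternate duals, since the same lemma will also cover the canonical duals of frames.

\subsection{The Effect on Alternate Duals}

For $\ell\ge0$ and $0\le\Delta\le t$ define
\begin{equation}\label{e:Lambda}
\Lambda(t,\ell,\Delta):=\max_{\substack{\sqrt{t^2-\Delta^2}\le r\le t\\0\le\psi\le\pi/2}}
\left(\frac{t^2-r^2+t^2(\cos\psi+\ell\sin\psi)^2}{1-2r\cos\psi+r^2}\right)^{1/2}.
\end{equation}
This function is non-decreasing in $\Delta$, and
\begin{equation}\label{e:Lbounds}
t\sqrt{1+\ell^2}\le\Lambda(t,\ell,\Delta)\le\frac{\sqrt{\Delta^2+t^2(1+\ell^2)}}{1-t}.
\end{equation}
The upper bound follows from the Cauchy--Schwarz inequality. For the lower one, take $r=t$ and choose $\psi$ with $\sin\psi=\ell(\cos\psi-t)$. If $\ell=0$, the maximum in \eqref{e:Lambda} occurs at $\psi=0$. The derivative of $(2t^2-r^2)/(1-r)^2$ has the sign of $2t^2-r$, and hence
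\begin{equation}\label{e:LPhi}
\Lambda(t,0,t)=\Phi_0(t).
\end{equation}

\begin{lem}\label{l:key}
Let $(A,B)$ be a $t$-pair and $\Delta:=\|P_A-P_B\|$. Let $R:=A^{\dagger*}+LP_A$, where $L:X_A\to\ker A^*$ has norm $\ell$. Then
\[
\|R^*Bw-w\|\le\Lambda(t,\ell,\Delta)\|Bw\|\qquad\text{for all }w\in X_B.
\]
\end{lem}
\begin{proof}
Let $\|w\|=1$, so that $s:=\|w_2\|\le\Delta\le t$. Put
\[
q:=\sqrt{t^2-s^2},\qquad y:=A^\dagger Bw,\qquad e:=\|P_{\ker A^*}Bw\|,\qquad N:=\sqrt{\|y\|^2+e^2}.
\]
Every $h\in Y$ satisfies $\|A^\dagger h\|^2+\|P_{\ker A^*}h\|^2\le\|h\|^2$. The choice $h=Bw$ gives $N\le\|Bw\|$, and $h=(B-A)v$ gives
\begin{equation}\label{e:coset}
\|y-v_1\|^2+e^2\le t^2\|v\|^2\qquad\text{for all }v\in w+\ker B.
\end{equation}
Taking $v=w$, we see that $e=t\sin\psi$ for some $\psi\in[0,\pi/2]$ and that
\[
\delta:=t^2\cos^2\psi-\|y-w_1\|^2\ge0.
\]
Now $R^*Bw-w=(y-w_1+L^*Bw)-w_2$ is an orthogonal decomposition, and $\|L^*Bw\|\le\ell e$. Hence
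\[
\|R^*Bw-w\|^2\le s^2+(\|y-w_1\|+\ell e)^2\le t^2-q^2-\delta+t^2(\cos\psi+\ell\sin\psi)^2.
\]
It therefore suffices to find $r\in[q,t]$ such that
\begin{equation}\label{e:goal}
r^2\le q^2+\delta\qquad\text{and}\qquad N^2\ge(\cos\psi-r)^2+\sin^2\psi.
\end{equation}

Let $\theta\in\R$. By \eqref{e:onto} there is $v\in w+\ker B$ with $v_2=\theta w_2$. Since $w\perp\ker B$, we have $\ip{v_1}{w_1}=1-\theta s^2$. For this $v$, \eqref{e:coset} reads $c^2\|v_1\|^2-2\re\ip{v_1}y+N^2\le t^2s^2\theta^2$. Multiplying by $c^2$ and adding $\|y\|^2-c^2N^2=t^2(N^2-\sin^2\psi)$, we obtain
\begin{equation}\label{e:square}
\|c^2v_1-y\|^2\le t^2\big(N^2-\sin^2\psi+c^2s^2\theta^2\big).
\end{equation}
Consider first $\theta=0$. It shows that $z:=\sqrt{N^2-\sin^2\psi}$ is well defined and, as $\|v_1\|\ge1$, that $c^2\le\|y\|+tz$. This implies
\begin{equation}\label{e:z1}
z\ge\cos\psi-t.
\end{equation}
Indeed, otherwise $\|y\|^2=z^2+c^2\sin^2\psi<(1-t\cos\psi)^2$, and so $\|y\|+tz<c^2$.

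Now put $\omega:=c^2-\re\ip y{w_1}$ and $\xi:=cs\theta$. Pairing $c^2v_1-y$ with $w_1$, we infer from \eqref{e:square} that
\[
|\omega-cs\xi|\le t\sqrt{1-s^2}\sqrt{z^2+\xi^2}.
\]
If $s>0$, then $\xi$ ranges over $\R$. We have $\inf_\xi(a\sqrt{z^2+\xi^2}+b\xi)=z\sqrt{a^2-b^2}$ for $a\ge|b|$, and $t^2(1-s^2)-c^2s^2=q^2$. Thus $|\omega|\le qz$. If $s=0$, this is immediate. On the other hand,
\[
2\omega=2c^2-\|y\|^2-\|w_1\|^2+\|y-w_1\|^2=\cos^2\psi-\delta-z^2-q^2.
\]
Consequently,
\begin{equation}\label{e:z2}
(z-q)^2\le\cos^2\psi-\delta\le(z+q)^2.
\end{equation}
Set $r:=\max\{q,\cos\psi-z\}$. By \eqref{e:z1}, $r\in[q,t]$. The left inequality in \eqref{e:z2} gives $q\le\cos\psi+z$. Hence $|\cos\psi-r|\le z$, which is the second part of \eqref{e:goal}. The first part is trivial if $r=q$. Otherwise $\cos\psi=z+r$, and \eqref{e:z2} yields $\delta\ge(z+r)^2-(z+q)^2\ge r^2-q^2$.
\end{proof}

We shall combine this lemma with Parrott's theorem \cite{p}. It states that, for given operators $M_{11}$, $M_{12}$, and $M_{21}$,
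\begin{equation}\label{e:parrott}
\min_{M_{22}}\left\|\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix}\right\|
=\max\left\{\left\|\begin{pmatrix}M_{11}&M_{12}\end{pmatrix}\right\|,\left\|\begin{pmatrix}M_{11}\\M_{21}\end{pmatrix}\right\|\right\},
\end{equation}
and that the minimum is attained.

\begin{thm}\label{t:alternate}
Let $\calA$ be an operator-valued frame sequence with lower frame bound $\alpha$, and let $\calB$ be a $\mu$-perturbation of $\calA$ with $t:=\mu/\sqrt\alpha\in(0,1)$ and $\Delta:=\|P_\calA-P_\calB\|<1$. Then $\calB$ is an operator-valued frame sequence, $\Delta\le t$, and every dual $\wt\calA(L)$ has a best approximation $\calB'$ among the duals of $\calB$. With $\ell:=\sqrt\alpha\|L\|$ we have
\begin{equation}\label{e:alt}
\|T_{\wt\calA(L)}-T_{\calB'}\|\le\frac{\Lambda(t,\ell,\Delta)}{\sqrt\alpha}.
\end{equation}
For all $\alpha$, $t$, and $\ell$, equality occurs both with $\Delta=0$ and with $\Delta=t$. The exact worst case is $\Lambda(t,\ell,0)/\sqrt\alpha$ for frames and $\Lambda(t,\ell,t)/\sqrt\alpha$ for frame sequences.
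\end{thm}
\begin{proof}
By the scaling \eqref{e:normal} we may assume that $\alpha=1$. The first two claims follow from Lemma \ref{l:pair}. Put $R:=T_{\wt\calA(L)}$ and regard $R-T_{\wt\calB(M)}$ as a block operator from $\ker B\oplus X_B$ to $\ran B\oplus\ker B^*$. By \eqref{e:param}, varying $M$ leaves three blocks fixed and makes the lower right block arbitrary. By \eqref{e:parrott}, a best approximation exists, and its distance to $R$ is
\begin{equation}\label{e:dist}
\max\big\{\|(R^*-B^\dagger)|\ran B\|,\ \|R(1-P_B)\|\big\}.
\end{equation}
The first number is at most $\Lambda(t,\ell,\Delta)$ by Lemma \ref{l:key}. Since $R=RP_A$, and since $A^{\dagger*}$ and $L$ have orthogonal ranges, the second is at most $t\sqrt{1+\ell^2}$. Now \eqref{e:alt} follows from \eqref{e:Lbounds}.

In view of \eqref{e:dist}, it remains to produce equality in Lemma \ref{l:key} with $w\ne0$. Let $(r,\psi)$ be a maximizer in \eqref{e:Lambda}. For $\Delta=0$ we have $r=t$, and we take $X=\C$, $w=1$, and
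\[
A=\binom10,\qquad L=\binom0\ell,\qquad B=\binom{1-t\cos\psi}{-t\sin\psi}.
\]
Then $|R^*Bw-w|=t(\cos\psi+\ell\sin\psi)$ and $\|Bw\|^2=1-2t\cos\psi+t^2$. Here $A$ and $B$ belong to frames.

For $\Delta=t$, let $e_1,e_2,e_3$ be the standard basis of $\C^3$ and $s:=\sqrt{t^2-r^2}$. The vectors $k:=(0,t,c)$ and $w:=(r/t,sc/t,-s)$ are orthonormal. Put $A:=\diag(1,1,0)$, $L:=\ell\ip\cdot{e_1}e_3$, and
\[
B:=A-t\ip\cdot ke_2-t\ip\cdot w(\cos\psi\,e_1+\sin\psi\,e_3).
\]
Then $\|A-B\|=t$ and $\ker B=\linspan\{k\}$, so $\|P_A-P_B\|=t$. Moreover,
\[
R^*Bw-w=-t(\cos\psi+\ell\sin\psi)e_1+se_3\quad\text{and}\quad\|Bw\|^2=1-2r\cos\psi+r^2,
\]
as required.
\end{proof}

\begin{rem}
The right hand side of \eqref{e:kpp2} is at least $(\Delta+t+t\ell)/(1-t)$. By \eqref{e:Lbounds}, the estimate \eqref{e:alt} is strictly better unless $\Delta=\ell=0$, in which case the two agree. We do not claim that \eqref{e:alt} is attained for a prescribed gap $0<\Delta<t$.
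\end{rem}

\subsection{The Effect on Canonical Duals}

For frame sequences we shall pass to self-adjoint operators. There the unknown operator $B^\dagger$ can be compared with a resolvent of $A$. Note that, for a self-adjoint $t$-pair, the spectrum of $A$ lies in
\[
\Sigma:=\{0\}\cup\{a\in\R:|a|\ge1\}.
\]

\begin{lem}\label{l:resolvent}
Let $(A,B)$ be a $t$-pair of self-adjoint operators and $D:=(A-t)^{-1}$. Then $\ip{B^\dagger y}y\le\ip{Dy}y$ for all $y\in\ran B$.
\end{lem}
\begin{proof}
By \eqref{e:onto} there is $v$ with $Bv=y$ and $v_2=-y_2/t$. Then $\ip{B^\dagger y}y=\ip vy$. Put
\[
n:=(B-A+t)v=y-(A-t)v.
\]
Since $0\le B-A+t\le2t$, we have $\ip nv\ge\|n\|^2/(2t)$. Since $n_2=y_2+tv_2=0$, we also have $\ip n{Dn}\ge-\|n\|^2/(1+t)$. Using $Dy=v+Dn$, we conclude that
\[
\ip{Dy}y-\ip vy=\ip n{Dy}=\ip nv+\ip n{Dn}\ge\Big(\frac1{2t}-\frac1{1+t}\Big)\|n\|^2\ge0.\qedhere
\]
\end{proof}

After this step, all that we need to know about $B$ is \eqref{e:kernel} and the orthogonality of $\ran B$ and $\ker B$. We handle these two quadratic constraints by Lagrange multipliers, as in the S-procedure of control theory (see \cite{pt}). The next lemma supplies the multipliers. With $\Phi$ and $t_0$ from \eqref{e:Phi}, put
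\[
F:=\Phi(t),\qquad g:=F+\frac1t,\qquad
\gamma:=\begin{cases}(1-c)/c,&t<t_0,\\1/g,&t\ge t_0,\end{cases}\qquad
m:=\frac{F-\gamma^2g}{t^2}.
\]
For $a\in\Sigma$ let $a^\dagger:=1/a$ if $a\ne0$, let $0^\dagger:=0$, and define
\[
M(a):=\begin{pmatrix}F+a^\dagger-(a-t)^{-1}&a^\dagger-\gamma g\\a^\dagger-\gamma g&F+a^\dagger+m(a^2-t^2)\end{pmatrix}.
\]

\begin{lem}\label{l:matrix}
We have $m\ge0$, and $M(a)$ is positive semidefinite for every $a\in\Sigma$. If $t<t_0$, then $M(0)$, $M(1)$, and $M(-1)$ are singular, and $0<\gamma g<1$.
\end{lem}
\begin{proof}
With $b:=F+mc^2$ we have
\begin{equation}\label{e:three}
M(0)=g\begin{pmatrix}1&-\gamma\\-\gamma&\gamma^2\end{pmatrix},\qquad
M(\pm1)=\begin{pmatrix}F-\frac t{1\mp t}&\pm1-\gamma g\\\pm1-\gamma g&b\pm1\end{pmatrix}.
\end{equation}
Since $t_0<2/3$, we have $c>1/2$ for $t<t_0$. Hence $F>0$ for all $t$, and $M(0)$ is singular and positive semidefinite.

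Whenever $F=t/(1-t)$ and $\gamma g=1$, one computes
\begin{equation}\label{e:large}
m=\frac1{(1-t)(1-t+t^2)},\qquad\det M(-1)=\frac{2\big(t^3-2(1-t)^2\big)}{(1-t)^2(1+t^3)},
\end{equation}
and $M(1)=\diag(0,b+1)$. The upper left entry of $M(-1)$ is then positive. This shows $m\ge0$ and $M(\pm1)\ge0$ for $t\ge t_0$.

Now let $t<t_0$. By \eqref{e:Phi}, $\big((1+c)t/F+1\big)^2=c^2(3+2c)=1+(2c-1)(1+c)^2$, which rearranges to
\begin{equation}\label{e:quadratic}
(2c-1)F^2-\frac{2(1-c)}tF-t^2=0.
\end{equation}
In particular, $(2c-1)F>2(1-c)/t$, and so $c^2t^2m=(2c-1)F-(1-c)^2/t>0$. Using $t^2b=F-(1-c)^2g$ and $t/(1\mp t)=(t\pm t^2)/c^2$, we find $c^2\det M(\pm1)=t^{-2}E_0\pm E_1$, where
\begin{align*}
E_0&=(c^2F-t)\big(F-(1-c)^2g\big)-t^2-(1-c)^2t^2g^2,\\
E_1&=c^2F-t-F+(1-c)^2g+2c(1-c)g.
\end{align*}
Since $t^2g=t^2F+t$, we have $E_1=0$ and $E_0=c^2F^2-tF-t^2-(1-c)^2gF$. The latter is the left hand side of \eqref{e:quadratic}. Thus $M(\pm1)$ are singular. As $b+1>0$, it follows that $M(1)\ge0$. Hence $F\ge t/(1-t)>t/(1+t)$, and therefore also $M(-1)\ge0$.

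The product $\gamma g$ is positive and continuous on $(0,t_0)$ and tends to $0$ as $t\to0$. If it were equal to $1$ at some $t<t_0$, then $\det M(1)=0$ would force $F=t/(1-t)$, and \eqref{e:large} would give $\det M(-1)<0$. Hence $\gamma g<1$ on $(0,t_0)$.

Finally, let $t$ be arbitrary, $|a|\ge1$, and $u:=1/a$. The function $u\mapsto u/(1-tu)=(a-t)^{-1}$ is convex on $[-1,1]$, and $m(a^2-t^2)\ge mc^2$. All other terms in $M(a)$ are affine in $u$. Thus $M(a)\ge\frac{1+u}2M(1)+\frac{1-u}2M(-1)\ge0$.
\end{proof}

We can now prove the central result of the paper.

\begin{thm}\label{t:canonical}
Every $t$-pair $(A,B)$ satisfies $\|A^\dagger-B^\dagger\|\le\Phi(t)$, and $\|A^\dagger-B^\dagger\|\le\Phi_0(t)$ if $A$ is injective. Consequently, under the assumptions of Theorem \ref{t:alternate}, the canonical duals satisfy
\[
\|T_{\wt\calA}-T_{\wt\calB}\|\le\frac{\Phi(\mu/\sqrt\alpha)}{\sqrt\alpha},
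\]
and $\Phi$ can be replaced by $\Phi_0$ if $\calA$ is a frame. For all $0<\mu<\sqrt\alpha$, both bounds are attained by sequences of at most three vectors.
\end{thm}
\begin{proof}
By \eqref{e:param} and \eqref{e:normal} it suffices to consider $t$-pairs.

\emph{The bound $\Phi$.} By Lemma \ref{l:pair}, the usual self-adjoint dilations
\[
\begin{pmatrix}0&A^*\\A&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&B^*\\B&0\end{pmatrix}
\]
form a $t$-pair, and their pseudoinverses have distance $\|A^\dagger-B^\dagger\|$. We may therefore assume that $A$ and $B$ are self-adjoint. Write $x\in X$ as $x=y+k$ with $y\in\ran B$ and $k\in\ker B$. By Lemma \ref{l:matrix} and the spectral theorem, $M(A)$ is a non-negative operator on $X\oplus X$. As $y\perp k$, this gives
\begin{equation}\label{e:certificate}
0\le\Big\langle M(A)\binom yk,\binom yk\Big\rangle
=F\|x\|^2+\ip{A^\dagger x}x-\ip{Dy}y+m\big(\|Ak\|^2-t^2\|k\|^2\big).
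\end{equation}
The last summand is non-positive by \eqref{e:kernel}, and $\ip{Dy}y\ge\ip{B^\dagger y}y=\ip{B^\dagger x}x$ by Lemma \ref{l:resolvent}. Hence $B^\dagger-A^\dagger\le F$. The same argument for $(-A,-B)$ shows that $\|A^\dagger-B^\dagger\|\le F$.

\emph{Sharpness of $\Phi$.} For $t\ge t_0$, take $A=1$ and $B=1-t$ on $\C$. Let $t<t_0$. By \eqref{e:three} and Lemma \ref{l:matrix}, $(\sigma_a,1)\in\ker M(a)$ for $a\in\{1,-1,0\}$, where
\[
\sigma_1=-\frac{b+1}{1-\gamma g}<-1,\qquad\sigma_{-1}=\frac{1+\gamma g}{F-t/(1+t)}>0,\qquad\sigma_0=\gamma.
\]
Since $0<c^2\gamma=c(1-c)<t^2$, there is $p\in(0,1)$ with $t^2(p\sigma_1+(1-p)\sigma_{-1})+c^2\gamma=0$. In $\C^3$ put $A:=\diag(1,-1,0)$,
\[
k:=\big(t\sqrt p,\ t\sqrt{1-p},\ c\big),\qquad y:=\big(\sigma_1t\sqrt p,\ \sigma_{-1}t\sqrt{1-p},\ \gamma c\big).
\]
Then $y\perp k$ and $\|Ak\|=t\|k\|$. Define
\[
u:=(A-t)k\qquad\text{and}\qquad B:=A-t+2tP_{\linspan\{u\}}.
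\]
Clearly $\|A-B\|=t$. From $\|Ak\|=t\|k\|$ we get $\|u\|^2=-2t\ip ku$, which means that $Bk=0$. As $k\notin X_A$, the operators $A$ and $B$ form a $t$-pair. Furthermore, $\ip{Dy}u=\ip yk=0$, so $BDy=y$. For $x:=y+k\ne0$ this yields $\ip{B^\dagger x}x=\ip{Dy}y$. By construction, the quadratic form in \eqref{e:certificate} vanishes, and so does its last summand. Hence $\ip{(B^\dagger-A^\dagger)x}x=F\|x\|^2$.

\emph{The injective case.} If $A$ is injective, then so is $B$. For $x\in X$, the vector $w:=B^{\dagger*}x$ is then orthogonal to $\ker B^*$ and satisfies $B^*w=x$. Lemma \ref{l:key}, applied to $(A^*,B^*)$ with $L=0$, and \eqref{e:LPhi} give
\[
\|A^{\dagger*}x-B^{\dagger*}x\|\le\Lambda(t,0,t)\|x\|=\Phi_0(t)\|x\|.
\]
For sharpness, take the second example in the proof of Theorem \ref{t:alternate} with $\ell=0$, $\psi=0$, and $r=\min\{t,2t^2\}$. There $A$ and $B$ are surjections from $\C^3$ onto $\linspan\{e_1,e_2\}$, and $\|(A^\dagger-B^\dagger)Bw\|=\Phi_0(t)\|Bw\|$. Their adjoints form an injective $t$-pair for which equality holds.
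\end{proof}

\begin{rem}
(a) For matrices, the theorem says the following. If $A$ and $B$ have equal rank and $t:=\|A^\dagger\|\|A-B\|\in(0,1)$, then
\[
\|A^\dagger-B^\dagger\|\le\Phi(t)\|A^\dagger\|,
\]
with $\Phi_0$ in place of $\Phi$ for full rank. Neither function can be decreased at any point.

(b) Being attained by matrices, these bounds cannot exceed those in \eqref{e:wedin}. They are therefore strictly smaller than \eqref{e:kpp1} for every $\Delta$. At $t=1/2$, the bounds for frames from \cite{kpp}, from \cite{w}, and from Theorem \ref{t:canonical} are $2$, $1.414$, and $1$. For frame sequences they are $2+3\Delta$, $1.618$, and $1.056$.
\end{rem}

\section{Stability and Instability for Fusion Frames}\label{s:ff}

In this section we determine the role of the weights in the stability of fusion frame duals. We use the terminology of \cite{kpp}.

A \emph{fusion sequence} $\calW=((W_i,c_i))_{i\in I}$ consists of closed subspaces $W_i\subset\calH$ and weights $c_i\ge0$, with $c_i=0$ exactly when $W_i=\{0\}$. It is identified with $(c_iP_{W_i})_{i\in I}$, which defines Bessel fusion sequences, $T_\calW$, and $\mu$-perturbations. It is a \emph{fusion frame} with bounds $0<\alpha\le\beta$ if $\alpha\le S_\calW:=T_\calW^*T_\calW\le\beta$. In this case we write
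\[
\kappa:=\beta/\alpha,
\]
and we note that $\|T_\calW S_\calW^{-1}\|\le\alpha^{-1/2}$. A Bessel fusion sequence $\calU=((U_i,e_i))_{i\in I}$ is an \emph{FF-dual} of $\calW$ if there are operators $Q_i=P_{U_i}Q_iP_{W_i}$ with
\begin{equation}\label{e:ffdual}
\|Q_i\|=1\ \text{ whenever }c_ie_i\ne0,\qquad\sum_{i\in I}c_ie_iQ_ix=x\ \text{ for all }x\in\calH.
\end{equation}
The \emph{canonical FF-dual} is $\wt\calW:=((S_\calW^{-1}W_i,\,c_i\|S_\calW^{-1}P_{W_i}\|))_{i\in I}$. For it, $e_iQ_i=c_iS_\calW^{-1}P_{W_i}$.

\subsection{The Effect on the Canonical FF-dual}

The first inequality in the next lemma is known, see \cite{g} and \cite[Lemma 5.4]{kpp}.

\begin{lem}\label{l:proj}
Let $G$ be an invertible operator on $\calH$ and $U$ a closed subspace. Then, for $x\in\calH$,
\begin{align}
\|P_{GU}x\|&\le\|G^{-1}\|\|P_UG^*x\|,\label{e:p1}\\
\|(P_U-P_{GU})x\|&\le\|P_U(1-G^*)x\|+\big(\|1-G\|+\|1-G^{-1}\|\big)\|P_{GU}x\|.\label{e:p2}
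\end{align}
\end{lem}
\begin{proof}
Write $P=P_U$ and $P'=P_{GU}$. Taking adjoints in $P'=GPG^{-1}P'$ gives \eqref{e:p1}. Since $PG^*(1-P')=0$ and $(1-P)G^{-1}P'=0$, we have
\[
P-P'=P(1-G^*)(1-P')-(1-P)(1-G^{-1})P',
\]
which gives \eqref{e:p2}.
\end{proof}

In particular, \eqref{e:p1} implies $\|T_{\wt\calW}\|\le\kappa/\sqrt\alpha$.

\begin{thm}\label{t:ff}
Let $\calW=((W_i,c_i))_{i\in I}$ be a fusion frame for $\calH$ with bounds $\alpha\le\beta$, and put $\tau:=\inf\{c_i:c_i\ne0\}$. Let $\calV=((V_i,d_i))_{i\in I}$ be a $\mu$-perturbation of $\calW$ with $t:=\mu/\sqrt\alpha\in(0,1)$. If $\tau>0$ or $\dim\calH<\infty$, then
\begin{equation}\label{e:ff}
\|T_{\wt\calW}-T_{\wt\calV}\|\le\left(\frac{13\kappa^{3/2}}{(1-t)^3}+3\kappa\min\Big\{\frac{\kappa\sqrt\alpha}\tau,\sqrt{\dim\calH}\Big\}\right)\frac\mu\alpha.
\end{equation}
\end{thm}
\begin{proof}
Dividing all weights by $\sqrt\alpha$ multiplies the weights of the canonical FF-duals by $\sqrt\alpha$. We may thus assume that $\alpha=1$. Then $\calV$ is a fusion frame with bounds $(1-t)^2$ and $\kappa(1+t)^2$. Put $S:=S_\calW$ and
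\begin{gather*}
\hat P_i:=P_{S^{-1}W_i},\qquad\hat Q_i:=P_{S^{-1}V_i},\qquad\check Q_i:=P_{S_\calV^{-1}V_i},\\
\hat c_i:=c_i\|S^{-1}P_{W_i}\|,\qquad\hat d_i:=d_i\|S^{-1}P_{V_i}\|,\qquad\check d_i:=d_i\|S_\calV^{-1}P_{V_i}\|.
\end{gather*}
We fix a unit vector $x$ and compare both $(\hat c_i\hat P_ix)_i$ and $(\check d_i\check Q_ix)_i$ with $(\hat d_i\hat Q_ix)_i$.

\emph{Changing the subspaces.} Let $D_i:=c_iP_{W_i}-d_iP_{V_i}$. We have
\[
\hat c_i\hat P_i-\hat d_i\hat Q_i=(\hat c_i-\hat d_i)\hat Q_i\hat P_i+\hat c_i(1-\hat Q_i)\hat P_i-\hat d_i\hat Q_i(1-\hat P_i),
\]
where $|\hat c_i-\hat d_i|\le\|D_i\|$, $\hat c_i\le c_i$, and $\hat d_i\le d_i$. From $\hat P_i=S^{-1}P_{W_i}S\hat P_i$ and $(1-\hat Q_i)S^{-1}P_{V_i}=0$ we get
\[
c_i(1-\hat Q_i)\hat P_i=(1-\hat Q_i)S^{-1}D_iS\hat P_i.
\]
From \eqref{e:p1} and $P_{W_i}S^{-1}(1-\hat P_i)=0$ we get
\[
d_i\|\hat Q_i(1-\hat P_i)x\|\le\kappa\|D_iS^{-1}(1-\hat P_i)x\|.
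\]
Together,
\[
\|(\hat c_i\hat P_i-\hat d_i\hat Q_i)x\|\le\kappa\|D_iS^{-1}x\|+3\kappa\|D_i\|\|\hat P_ix\|.
\]
By assumption $\sum_iD_i^2\le t^2$. This gives $\sum_i\|D_iS^{-1}x\|^2\le t^2$ and $\|D_i\|\le t$, and, by taking traces, $\sum_i\|D_i\|^2\le t^2\dim\calH$. Moreover, \eqref{e:p1} yields $\tau^2\sum_i\|\hat P_ix\|^2\le\kappa^2\|T_\calW S^{-1}x\|^2\le\kappa^2$. Hence
\begin{equation}\label{e:step1}
\Big(\sum_i\|(\hat c_i\hat P_i-\hat d_i\hat Q_i)x\|^2\Big)^{1/2}\le\kappa t+3\kappa t\min\big\{\kappa/\tau,\sqrt{\dim\calH}\big\}.
\end{equation}

\emph{Changing the frame operator.} We have $\|S-S_\calV\|\le t(2\sqrt\kappa+t)\le\eta:=3t\sqrt\kappa$. Put $\eta':=\eta/(1-t)^2$ and $G:=S^{-1}S_\calV$. Then $\|1-G\|\le\eta$, while $\|1-G^{-1}\|$ and $\|S^{-1}-S_\calV^{-1}\|$ are at most $\eta'$. In particular, $|\check d_i-\hat d_i|\le\eta'd_i$. By \eqref{e:p2} with $U=S_\calV^{-1}V_i$,
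\[
\|(\check d_i\check Q_i-\hat d_i\hat Q_i)x\|\le\eta'd_i\|\check Q_ix\|+d_i\|\check Q_i(1-G^*)x\|+(\eta+\eta')d_i\|\hat Q_ix\|.
\]
By \eqref{e:p1}, the analysis operators of $(d_i\check Q_i)_i$ and $(d_i\hat Q_i)_i$ have norms at most
\[
\|S_\calV\|\|T_\calV S_\calV^{-1}\|\le\frac{\kappa(1+t)^2}{1-t}\qquad\text{and}\qquad\kappa\|T_\calV S^{-1}\|\le\kappa(1+t),
\]
respectively. Since $(1+t)(1+(1-t)^2)\le2$, it follows that
\[
\Big(\sum_i\|(\check d_i\check Q_i-\hat d_i\hat Q_i)x\|^2\Big)^{1/2}\le(\eta+\eta')\frac{2\kappa(1+t)}{1-t}\le\frac{12\kappa^{3/2}t}{(1-t)^3}.
\]
Adding \eqref{e:step1} completes the proof.
\end{proof}

\begin{rem}
In \cite[Theorem 5.6]{kpp} it is assumed that $c_i,d_i\ge\tau$ for all $i$. The bound obtained there is $C\mu$, where
\[
\alpha C=(p^2+q^2)\left[\frac{1+(\alpha^{-1}+\beta)^2}{\sqrt\alpha}\Big(\frac{\sqrt2}\tau+pq^2\Big)+q^2(1+p^2q^2)\right]
\]
with $p=2\sqrt\beta+\mu$ and $q=(\sqrt\alpha-\mu)^{-1}$. From $p^2+q^2\ge4\sqrt\kappa/(1-t)$ and $(\alpha^{-1}+\beta)^2\ge2\kappa+\kappa^2\alpha^2\ge2\sqrt2\,\kappa^{3/2}\alpha$ we obtain
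\[
\alpha C\ge\frac{22\kappa^{5/2}}{(1-t)^3}+\frac{16\kappa^2\sqrt\alpha}\tau.
\]
Thus \eqref{e:ff} is smaller for all values of the parameters.
\end{rem}

\subsection{The Influence of Small Weights}

We now show that the second term in \eqref{e:ff} is unavoidable.

\begin{prop}\label{p:example}
Let $\kappa\ge2$ and $0<\tau\le1/2$. In dimension $3\lfloor\kappa^2/\tau^2\rfloor+1$ there are fusion frames $\calW$ and $\calV$ with bounds $1$ and $\kappa$ and with the same weights, the smallest of which is $\tau$, such that
\[
\|T_\calW-T_\calV\|\le\frac\tau\kappa\qquad\text{and}\qquad\|T_{\wt\calW}-T_{\wt\calV}\|\ge\frac\kappa{18}.
\]
\end{prop}
\begin{proof}
Let $N:=\lfloor\kappa^2/\tau^2\rfloor\ge16$, and let $e$ and $f_j,g_j,h_j$, $1\le j\le N$, form an orthonormal basis. Let $S$ multiply each $g_j$ by $\kappa$ and fix the other basis vectors. Put $v_j:=\kappa^{-1}e+f_j+g_j$ and $u_j:=g_j-f_j$, and for $\theta\ge0$ define
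\[
W_j(\theta):=\linspan\{v_j,u_j+\theta h_j\},\qquad W_j'(\theta):=\linspan\{\theta u_j-2h_j\}.
\]
These two subspaces form an orthogonal decomposition of $\linspan\{v_j,u_j,h_j\}$. Hence $S_0:=\tau^2\sum_j(P_{W_j(\theta)}+P_{W_j'(\theta)})$ does not depend on $\theta$. The planes $\linspan\{u_j,h_j\}$ are orthogonal to each other and to all $v_k$. The Gram matrix of the $v_j$ has norm $2+N/\kappa^2$, and $\|v_j\|^2\ge2$. Therefore
\[
\|S_0\|\le\tau^2\Big(1+\frac N{2\kappa^2}\Big)\le\frac34,\qquad\text{so that}\qquad S-S_0\ge\frac14.
\]
Let $\calW(\theta)$ consist of all $W_j(\theta)$ and $W_j'(\theta)$ with weight $\tau$, together with the lines through an orthonormal eigenbasis of $S-S_0$, weighted by the square roots of the eigenvalues. Its frame operator is $S$ and its smallest weight is $\tau$.

Put $\calW:=\calW(0)$ and $\calV:=\calW(\theta)$ with $\theta:=1/\kappa$. The operator $P_{W_j(0)}-P_{W_j(\theta)}=P_{W_j'(\theta)}-P_{W_j'(0)}$ acts in the plane $\linspan\{u_j,h_j\}$ and has norm $\theta/\sqrt{2+\theta^2}$. Thus $\|T_\calW-T_\calV\|\le\tau/\kappa$. Next,
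\begin{align*}
S^{-1}W_j(0)&=\linspan\{e+\kappa f_j+g_j,\ g_j-\kappa f_j\},\\
S^{-1}W_j(\theta)&=\linspan\{e+\kappa f_j+g_j,\ g_j-\kappa f_j+h_j\}.
\end{align*}
The first space is the orthogonal complement of $2e-\kappa^{-1}f_j-g_j$ in $\linspan\{e,f_j,g_j\}$. The second is orthogonal to $z_j:=e-g_j+h_j$. We compute
\[
\ip{P_{S^{-1}W_j(0)}e}{z_j}=1-\frac6{5+\kappa^{-2}}\le-\frac17.
\]
So $P_{S^{-1}W_j(0)}e$ has distance at least $1/(7\sqrt3)$ from $S^{-1}W_j(\theta)$. The corresponding weight in $\wt\calW$ is at least $\tau\|S^{-1}u_j\|/\|u_j\|\ge\tau/\sqrt2$. Consequently,
\[
\|(T_{\wt\calW}-T_{\wt\calV})e\|^2\ge\frac{N\tau^2}{294}\ge\frac{16}{17}\cdot\frac{\kappa^2}{294}\ge\frac{\kappa^2}{18^2}.\qedhere
\]
\end{proof}

For these fusion frames and $\mu=\tau/\kappa$, the right hand side of \eqref{e:ff} is at most $14\kappa$, and the two entries of the minimum agree up to a factor of $2$. Hence, for $\kappa\ge2$ and $\tau\le\sqrt\alpha/2$, the bound \eqref{e:ff} is attained up to an absolute factor. Another consequence is that Theorem \ref{t:ff} has no analogue when $\tau=0$ and $\dim\calH=\infty$.

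\begin{cor}\label{c:disc}
There are fusion frames $\calW$ and $\calV_k$, $k\ge2$, for a separable Hilbert space, all with bounds $1$ and $2$ and with subspaces of dimension at most two, such that $\|T_\calW-T_{\calV_k}\|\to0$, but $\|T_{\wt\calW}-T_{\wt\calV_k}\|\ge1/9$ for all $k$.
\end{cor}
\begin{proof}
Let $\calW$ be the orthogonal sum of the fusion frames $\calW$ from Proposition \ref{p:example} with $\kappa=2$ and $\tau=1/k$, $k\ge2$. To obtain $\calV_k$, perturb only the $k$-th summand.
\end{proof}

\subsection{Stability for Arbitrary Weights}

Although $\wt\calV$ may be far from $\wt\calW$, another FF-dual of $\calV$ is close to it. To construct this dual we first align each $V_i$ with $W_i$. The operator $J$ below is essentially the direct rotation of Davis and Kahan \cite{dk}. What we need is an estimate for it that holds for each vector separately and for all weights.

\begin{lem}\label{l:align}
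Let $V,W\subset\calH$ be closed subspaces. There is a partial isometry $J=P_WJP_V$, which is isometric on $V$ or has range $W$, such that $W\ominus\ran J\subset V^\perp$ and
\[
\|(aP_W-bJ)x\|\le\sqrt2\,\|(aP_W-bP_V)x\|\qquad\text{for all }a,b\ge0,\ x\in\calH.
\]
\end{lem}
\begin{proof}
Write $P=P_W$ and $Q=P_V$, and let $PQ=KJ_0$ be the polar decomposition with $K=(PQP)^{1/2}$. Then $J_0$ maps $V\ominus(V\cap W^\perp)$ isometrically onto $\overline{\ran K}=W\ominus(W\cap V^\perp)$. Let $J_1$ be an injective or surjective partial isometry from $V\cap W^\perp$ to $W\cap V^\perp$, extended by zero, and put $J:=J_0+J_1$. Only the inequality needs proof.

We have $KJ=PQ$ and $JP=JQP=JJ^*K=K$. Hence $H:=(1+K)^{-1}(P+J)$ satisfies $HP=P$ and $HQ=J$, so that $aP-bJ=H(aP-bQ)$. Finally,
\[
HH^*=(1+K)^{-1}(P+2K+JJ^*)(1+K)^{-1}\le2(1+K)^{-1}\le2.\qedhere
\]
\end{proof}

The next lemma adapts to FF-duals the familiar passage from an approximate dual to an exact one (see \cite{cl}).

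\begin{lem}\label{l:correct}
Let $\calV=((V_i,d_i))_{i\in I}$ be a fusion frame and $\calU=((U_i,e_i))_{i\in I}$ a Bessel fusion sequence. Let $Q_i'=P_{U_i}Q_i'P_{V_i}$ have norm one whenever $d_ie_i\ne0$, and assume that
\[
\Big\|1-\sum_{i\in I}d_ie_iQ_i'\Big\|\le\veps\le\frac12.
\]
Then $\calV$ has an FF-dual $\calU'$ with $\|T_\calU-T_{\calU'}\|\le17\veps\|T_\calU\|$.
\end{lem}
\begin{proof}
The series converges strongly to $T_\calU^*(\bigoplus_iQ_i')T_\calV$. Let $G$ be the inverse of its sum. Then $\|1-G^{-1}\|\le\veps$, $\|1-G\|\le2\veps$, and $\|G\|\|G^{-1}\|\le3$. Put $\rho_i:=\|GQ_i'\|$ if $d_ie_i\ne0$ and $\rho_i:=1$ otherwise, so that $\rho_i>0$ and $|\rho_i-1|\le2\veps$. Define $\calU':=((GU_i,\rho_ie_i))_{i\in I}$. By \eqref{e:p2},
\[
\|(e_iP_{U_i}-\rho_ie_iP_{GU_i})x\|\le e_i\|P_{U_i}(1-G^*)x\|+5\veps e_i\|P_{GU_i}x\|.
\]
Taking $\ell^2$-norms and using \eqref{e:p1}, we see that $\calU'$ is a Bessel fusion sequence with $\|T_\calU-T_{\calU'}\|\le(2\veps+15\veps)\|T_\calU\|$. The operators $\rho_i^{-1}GQ_i'$ show that it is an FF-dual of $\calV$.
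\end{proof}

\begin{thm}\label{t:ffalt}
Let $\calW=((W_i,c_i))_{i\in I}$ be a fusion frame with bounds $\alpha\le\beta$, and let $\calV=((V_i,d_i))_{i\in I}$ be a $\mu$-perturbation of $\calW$, where $\mu<\sqrt\alpha$.
\begin{enumerate}
\item[{\rm(i)}] If $\mu\le\alpha/(8\sqrt\beta)$, then $\calV$ has an FF-dual $\calU'$ with
\[
\|T_{\wt\calW}-T_{\calU'}\|\le68\,\kappa^{3/2}\,\frac\mu\alpha.
\]
\item[{\rm(ii)}] Let $\calU$ be any FF-dual of $\calW$ with $3\mu\|T_\calU\|\le1$. Assume that each $i\in I$ satisfies $c_i>\mu$ or $\dim V_i=\dim W_i<\infty$. Then $\calV$ has an FF-dual $\calU'$ with
\[
\|T_\calU-T_{\calU'}\|\le25\,\|T_\calU\|^2\mu.
\]
\end{enumerate}
\end{thm}
\begin{proof}
In case (i) put $\calU:=\wt\calW$. Write $\calU=((U_i,e_i))_{i\in I}$, let $Q_i$ be as in \eqref{e:ffdual}, and let $R$ be the analysis operator of $(e_iQ_i^*)_{i\in I}$. Then $\|R\|\le\|T_\calU\|$, and in case (i) we have $R=T_\calW S_\calW^{-1}$. Choose $J_i$ for $V_i$ and $W_i$ as in Lemma \ref{l:align}. Since
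\[
x-\sum_id_ie_iQ_iJ_ix=R^*\big((c_iP_{W_i}-d_iJ_i)x\big)_{i\in I},
\]
that lemma gives
\begin{equation}\label{e:approx}
\Big\|1-\sum_id_ie_iQ_iJ_i\Big\|\le\sqrt2\,\mu\|R\|.
\end{equation}
In both cases, $d_ie_i\ne0$ implies $c_i\ne0$ and thus $\|Q_i\|=1$. If, in addition, $\ran J_i=W_i$, then $\|Q_iJ_i\|=1$.

(ii). If $c_i>\mu$, then $\|c_iP_{W_i}-d_iP_{V_i}\|\le\mu$ forces $W_i\cap V_i^\perp=\{0\}$, and so $\ran J_i=W_i$. The latter also holds if $\dim V_i=\dim W_i<\infty$. The claim follows from Lemma \ref{l:correct} with $Q_i':=Q_iJ_i$ and $\veps:=\sqrt2\,\mu\|T_\calU\|$.

(i). Let $I'$ be the set of all $i$ with $d_ie_i\ne0$ and $\|Q_iJ_i\|<1$. For $i\notin I'$ put $Q_i':=Q_iJ_i$. For $i\in I'$ we restore the normalization by a term of rank one.

Fix $i\in I'$ and put $q:=\|Q_iJ_i\|$. Since $\ran J_i\ne W_i$, the operator $J_i$ is isometric on $V_i$. As $\|Q_i\|=1>q$, there is a unit vector $z$ such that $w:=Q_i^*z\in W_i$ satisfies $\|w\|^2+\frac54(\|w\|^2-q^2)>1$. Write $w=aJ_iy_i+bn_i$ with $a,b\ge0$ and unit vectors $y_i\in V_i$ and $n_i\in W_i\ominus\ran J_i$. Then $a=\|J_i^*Q_i^*z\|\le q$, and hence
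\[
\big\langle Q_i\big(J_iy_i+\tfrac32n_i\big),z\big\rangle^2=\big(a+\tfrac32b\big)^2\ge\|w\|^2+\tfrac54b^2>1.
\]
By the intermediate value theorem there is $\lambda_i\in(0,3/2)$ such that
\[
Q_i':=Q_i\big(J_i+\lambda_i\ip\cdot{y_i}n_i\big)
\]
has norm one. Clearly $Q_i'=P_{U_i}Q_i'P_{V_i}$.

The sum of these corrections is small. Indeed, $n_i\in W_i\cap V_i^\perp$ implies $e_iQ_in_i=S_\calW^{-1}(c_iP_{W_i}-d_iP_{V_i})n_i$. Therefore
\[
\sum_{i\in I'}d_ie_i(Q_i'-Q_iJ_i)x=S_\calW^{-1}(T_\calW-T_\calV)^*\big(\lambda_id_i\ip x{y_i}n_i\big)_{i\in I'},
\]
where the sequence is extended by zero to $I$. The norm of this vector is at most $\frac32\alpha^{-1}\mu\|T_\calV x\|$. With $t=\mu/\sqrt\alpha\le1/(8\sqrt\kappa)$ and \eqref{e:approx}, we arrive at
\[
\Big\|1-\sum_id_ie_iQ_i'\Big\|\le\sqrt2\,t+\tfrac32t(\sqrt\kappa+t)\le4\sqrt\kappa\,t\le\frac12.
\]
Lemma \ref{l:correct} and $\|T_{\wt\calW}\|\le\kappa/\sqrt\alpha$ now yield (i).
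\end{proof}

\end{document}
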